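\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{claimx}{Claim}
\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\sgn}{\operatorname{sign}}
\title{Quasi-Planarity and Geometric Thickness Are Hard to Approximate within a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is $k$-quasi-planar if no $k$ edges cross pairwise. The geometric thickness of a graph is the least number of crossing-free layers in a straight-line drawing. We prove that, for some $\varepsilon>0$, it is \NP-hard to distinguish $n$-vertex graphs of geometric thickness at most two from graphs whose simple drawings all have $n^{\varepsilon}$ pairwise crossing edges. This holds for $3$-degenerate graphs, and it extends to drawings in which any two edges cross a bounded number of times. Hence geometric thickness, the number of pairwise crossing edges, and the crossing resolution are \NP-hard to approximate within a polynomial factor. The same gap arises when placing the matrices of a NodeTrix representation.
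\end{abstract}

\section{Introduction and Overview}\label{se:intro}

Quasi-planarity~\cite{aapps} and geometric thickness~\cite{deh} are two standard ways of saying that a drawing of a non-planar graph is not too tangled. Both allow many crossings and restrict how the crossings interact.

Formally, for a drawing $\Gamma$, let $\omega(\Gamma)$ be the largest number of pairwise crossing edges. Let $\lambda(\Gamma)$ be the least number of \emph{layers}, that is, of crossing-free sets into which the edges can be partitioned. Clearly $\omega(\Gamma)\le\lambda(\Gamma)$. The drawing is \emph{$k$-quasi-planar} if $\omega(\Gamma)<k$, and it is \emph{simple} if any two edges share at most one point. The \emph{geometric thickness} of a graph is the minimum of $\lambda$ over its straight-line drawings. The minimum over all drawings is the \emph{thickness}.

Our starting point is the work of Da Lozzo, Di Battista, Frati, and Patrignani~\cite{nodetrix} on NodeTrix representations~\cite{hfm}, in which clusters are drawn as adjacency matrices. They showed that deciding whether crossings can be avoided is \NP-complete. They then asked how to place the matrices so as to reduce crossings, and related the case of two clusters to a form of bipartite two-page book embedding. With Angelini, they later proved that bipartite two-page book embedding, which is equivalent to quasi-planarity on two levels, is \NP-complete~\cite{twolevel}.

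For general graphs much less is known. The density of quasi-planar graphs has been studied in depth~\cite{at,sadhu}, but the complexity of recognizing them is a long-standing question~\cite{simplek,twolevel,survey}, recently raised again in~\cite{okada}. Deciding whether the geometric thickness is at most two is \NP-hard~\cite{dgm}, and for multigraphs the problem of computing it is $\exists\mathbb{R}$-complete~\cite{fkmptv}. We know of no hardness of approximation beyond the factor $3/2$ that follows from~\cite{dgm}. Thickness is also \NP-hard to compute~\cite{mansfield}, but the arboricity approximates it within a factor of three.

In Section~\ref{se:gap} we show that nothing of this kind is possible for simple or straight-line drawings. It is \NP-hard to tell graphs with a two-layer straight-line drawing from graphs whose simple drawings all have $n^\varepsilon$ pairwise crossing edges. Section~\ref{se:consequences} derives the consequences listed in Table~\ref{tab:results}, and one for NodeTrix representations. Section~\ref{se:conclusions} lists open problems.

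\begin{table}[tb]
\centering
\begin{tabular}{|p{4.1cm}|p{3.6cm}|p{3.8cm}|}
\hline
\textbf{Measure} & \textbf{Earlier hardness} & \textbf{Gap proved here}\\
\hline
Pairwise crossing edges, in simple or straight-line drawings & on two levels~\cite{twolevel} & $2$ versus $n^\varepsilon$ [Th.~\ref{th:approx}]\\
\hline
Geometric thickness & $2$ versus $3$~\cite{dgm} & $2$ versus $n^\varepsilon$ [Th.~\ref{th:approx}]\\
\hline
Smallest crossing angle, in straight-line drawings & exactly $\pi/2$~\cite{abs} & any $\alpha<\pi/2$ versus $\pi/n^\varepsilon$ [Th.~\ref{th:angles}]\\
\hline
\end{tabular}
\medskip
\caption{\NP-hardness results. All the new ones hold for $3$-degenerate graphs.}
\label{tab:results}
\end{table}

The main theorem is tight in three respects. Two layers cannot be replaced by one, since planarity can be tested efficiently. Our graphs are $3$-degenerate, while $2$-degenerate graphs have geometric thickness at most four~\cite{jrrs}. Finally, we may let two edges cross any fixed number of times, but not arbitrarily often, since a $3$-degenerate graph is a union of three forests and so has thickness at most three.

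The proof rests on the fact that a matrix offers only two directions, its rows and its columns. The vertices of our graphs are tuples, grouped into large arrays. In a drawing with few layers, a suitable part of each array looks like a matrix: two coordinates of a tuple can be read off the position of its vertex (Lemma~\ref{le:resolve}). The drawing chooses which two, and this choice encodes a truth assignment. Two arrays joined by non-crossing edges must have one of these coordinates in common (Lemma~\ref{le:share}), and this enforces the clauses. Neither lemma depends on the number of layers, which is why the gap is large.

Several ingredients are borrowed. Eppstein~\cite{eppstein} applied Ramsey theory to graphs on tuples to separate thickness from geometric thickness. Ramsey arguments for simple drawings appear in~\cite{bps,pst}. Lemma~\ref{le:share} uses random sampling in the style of Clarkson and Shor~\cite{cs}, and Lemma~\ref{le:box} adapts Erd\H{o}s's argument for finding boxes in dense hypergraphs~\cite{erdos}.

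We close the section with our conventions and the four results that we use without proof. In a \emph{drawing}, edges are simple arcs that pass through no vertex. Two edges share finitely many interior points, all of them proper crossings, and no three edges cross at one point. A drawing is \emph{$s$-simple} if any two edges share at most $s$ points. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. We write $[t]=\{1,\dots,t\}$, and logarithms are in base two.

\begin{enumerate}
\item[(F1)] \emph{Gap satisfiability}~\cite{feige}. Consider CNF formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\eta>0$, it is \NP-hard to distinguish the satisfiable ones from those in which no assignment satisfies more than a $1-\eta$ fraction of the clauses.
\item[(F2)] \emph{Hanani--Tutte parity}~\cite{tutte}. In any drawing of a subdivision of $K_{3,3}$, the total number of crossings between paths that represent independent edges of $K_{3,3}$ is odd.
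\item[(F3)] \emph{Product Ramsey theorem}~\cite{grs}. For every $K$ there is $R(K)\ge K$ with the following property. Take at most $15$ sets of size at least $R(K)$, and give one of $2^{2^{15}}$ colors to every way of choosing a two-element subset from each set. Then the sets have subsets of size $K$ within which all the choices have the same color.
\item[(F4)] \emph{Coloring curves}~\cite{fp}. There are a constant $c$ and, for each $s$, a constant $c_s$ such that the following holds for $2\le k\le \nu$. If $\nu$ curves pairwise share at most $s$ points and no $k$ of them intersect pairwise, then their intersection graph has chromatic number at most $(c_s\log \nu/\log k)^{c\log k}$.
\end{enumerate}

\section{Testing Quasi-Planarity with a Polynomial Gap}\label{se:gap}

This section is devoted to our main result.

\begin{theorem}\label{th:gap}
For every integer $s\ge 1$ there is $\varepsilon>0$ such that, given a $3$-degenerate graph $G$ with $n$ vertices, it is \NP-hard to distinguish between the following cases.
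\begin{itemize}
\item[] \textsc{Yes:} for every $\alpha<\pi/2$, the graph $G$ has a straight-line drawing with at most two layers in which all crossing angles exceed $\alpha$.
\item[] \textsc{No:} every $s$-simple drawing of $G$ has at least $n^{\varepsilon}$ pairwise crossing edges.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.}
We reduce from the problem in (F1). Let $\varphi$ be a formula with $M$ clauses and $N=3M/5$ variables. By taking disjoint copies of $\varphi$, we may assume that $M$ exceeds any constant that depends only on $s$. Number the variables from $1$ to $N$, list the literals of each clause in increasing order of their variables, and set $t=M$.

We describe $G$ by means of a \emph{template}, a graph whose vertices we call \emph{nodes} and whose edges we call \emph{bundles}. Each node $Z$ has a non-empty set $S(Z)$ of \emph{coordinates}, and the sets of two adjacent nodes are nested. The graph $G$ has:
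\begin{itemize}
\item a vertex $Z[p]$ for every node $Z$ and every $p\in[t]^{S(Z)}$; and
\item an edge $Z[p]Z'[p]$ for every bundle $ZZ'$ with $S(Z')\subseteq S(Z)$ and every $p\in[t]^{S(Z)}$.
\end{itemize}
Here and below, $Z'[p]$ is the vertex given by the restriction of $p$ to $S(Z')$. We call $p_a$ the \emph{index} of $Z[p]$ in coordinate $a$.

A node is either an \emph{anchor} or a \emph{matrix}. A matrix $Z$ is adjacent to two nodes, its \emph{parents}, whose coordinate sets are disjoint subsets of $S(Z)$.

Each variable $v$ has three coordinates: the literals $v$ and $\bar v$, and an auxiliary coordinate $v^\circ$. It contributes:
\begin{itemize}
\item an anchor $U_v$ with $S(U_v)=\{v,\bar v\}$ and an anchor $W_v$ with $S(W_v)=\{v^\circ\}$;
\item an anchor $A_\ell$ with $S(A_\ell)=\{\ell\}$, for each literal $\ell\in\{v,\bar v\}$; and
\item a matrix $Y_v$ with $S(Y_v)=\{v,\bar v,v^\circ\}$ and parents $U_v$ and $W_v$.
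\end{itemize}

Each clause $C=(\ell_1\vee\ell_2\vee\ell_3)$, with variables $v_1,v_2,v_3$, has six coordinates of its own, $\beta_i$ and $\beta'_i$ for $i=1,2,3$. We omit $C$ from the notation and put $T_i=\{v_i,\bar v_i,v_i^\circ,\beta_i,\beta'_i\}$. The clause contributes:
\begin{itemize}
\item anchors $B_i$ and $B'_i$ with $S(B_i)=\{\beta_i\}$ and $S(B'_i)=\{\beta'_i\}$, for $i=1,2,3$;
\item a matrix $X_i$ with parents $Y_{v_i},B_i$ and a matrix $X'_i$ with parents $A_{\ell_i},B'_i$, both with coordinate set $T_i$, for $i=1,2,3$;
\item a matrix $X_4$ with parents $X_1,X_2$ and a matrix $X'_4$ with parents $X'_1,X'_2$, both with coordinate set $T_1\cup T_2$;
\item a matrix $X_5$ with parents $X_4,X_3$ and a matrix $X'_5$ with parents $X'_4,X'_3$, both with coordinate set $T_1\cup T_2\cup T_3$; and
\item the bundle $X_5X'_5$, whose edges we call \emph{links}.
\end{itemize}

The template has $3N+6M\le 8M$ coordinates, $5N+16M=19M$ nodes, and $2N+21M\le 23M$ bundles. No node has more than $15$ coordinates. So $G$ has between $t^{15}$ and $t^{17}$ edges, has $n\le t^{17}$ vertices, and is built in polynomial time. Every vertex has at most two parents and the links form a matching, hence $G$ is $3$-degenerate.

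\medskip
($\Longrightarrow$) Suppose that $\varphi$ is satisfiable. Fix a satisfying assignment and, in each clause, an index $j$ such that $\ell_j$ is true. We split the bundles into a red and a blue layer, which will be drawn almost horizontally and almost vertically, respectively.

The links are red. Each matrix has one red and one blue parent, and its parent bundles are colored accordingly. The red parents of $Y_v$, $X_i$, and $X'_i$, for $i\le 3$, are $U_v$, $Y_{v_i}$, and $A_{\ell_i}$, respectively. The parents of $X_4$ and $X_5$ are colored as in Table~\ref{tab:colors}, and those of $X'_4$ and $X'_5$ in the same way, with primes added.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
\,$j$\, & \,$X_4$: red, blue\, & \,$X_5$: red, blue\, & \,Columns of $X_1,\dots,X_5$\, & \,Longer blue paths\\
\hline
1 & $X_1$, $X_2$ & $X_4$, $X_3$ & $2,3,4,3,4$ & \,$B_2X_2X_4$, $B_3X_3X_5$\,\\
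2 & $X_2$, $X_1$ & $X_4$, $X_3$ & $3,2,4,3,4$ & \,$B_1X_1X_4$, $B_3X_3X_5$\,\\
3 & $X_2$, $X_1$ & $X_3$, $X_4$ & $4,2,2,4,4$ & \,$B_1X_1X_4X_5$\\
\hline
\end{tabular}
\medskip
\caption{Layout of a clause in which $\ell_j$ is the chosen true literal.}
\label{tab:colors}
\end{table}

Next we give every node, and all of its vertices, a \emph{column} and a \emph{row}. Set $\col(U_v)=0$, $\col(Y_v)=\col(W_v)=1$, and $\col(A_\ell)=8$. The columns of $X_1,\dots,X_5$ are in Table~\ref{tab:colors}, and $\col(B_i)=\col(X_i)$. A primed node has column $9$ minus that of its unprimed counterpart. Thus the ends of a blue edge have the same column. From a red parent to its child, the column increases for unprimed matrices and decreases for primed ones.

The row of $U_v$, $A_v$, and $A_{\bar v}$ is the number of $v$, and each matrix inherits the row of its red parent. Both $X_5$ and $X'_5$ get the number of $v_j$, so the ends of every red edge have the same row. The blue bundles form disjoint paths, each starting at an anchor $W_v$, $B_i$, or $B'_i$. Those with more than two nodes are the ones in Table~\ref{tab:colors} and their primed copies. After the anchor, the rows are strictly monotone along each path. We give the anchor row $0$ or $N+1$, so that they are strictly monotone along the whole path.

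\begin{claimx}\label{cl:forest}
Consider a rooted forest in which the roots, and the children of each vertex, are ordered. Prescribe for each vertex an abscissa larger than that of its parent. Then the forest has a planar straight-line drawing with these abscissas, in which vertices with equal abscissa appear from bottom to top in preorder.
\end{claimx}

\begin{proof}
Place the roots in disjoint open horizontal strips, in order. Suppose that a vertex $w$ has been placed inside its region, which is a strip or a cone opening to the right. Give its children disjoint open cones with apex $w$ that open to the right, in order from bottom to top. Choose them thin enough, and close enough to the direction of the region of $w$, to stay in that region up to the largest abscissa. Place each child in its cone and recurse. Different subtrees then lie in disjoint regions, in the required order.\qed
\end{proof}

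\begin{claimx}\label{cl:red}
The red edges, together with all the vertices, have a planar straight-line drawing in which every vertex $w$ has abscissa $\col(w)$.
\end{claimx}

\begin{proof}
Without the links, the red graph consists of a left forest, in columns $0$ to $4$, and a right forest, in columns $5$ to $8$. Each link joins a leaf $X_5[p]$ in column $4$ to a leaf $X'_5[p]$ in column $5$. Give this link, which belongs to a clause $C$ with chosen literal $\ell=\ell_j$, the key
\[
\bigl(\ell,\ p_\ell,\ p_{\bar\ell},\ p_{v_j^\circ},\ C,\ p_{\beta_j},\ p_{\beta'_j},\ \text{the other indices of } p\bigr).
\]
If $j\le 2$, the other indices start with those in $T_{3-j}$. Order the links lexicographically by their keys.

The proper ancestors of $X_5[p]$ are $U_{v_j}[p]$, $Y_{v_j}[p]$, $X_j[p]$, and, if $j\le2$, $X_4[p]$. Those of $X'_5[p]$ are $A_\ell[p]$, $X'_j[p]$, and, if $j\le 2$, $X'_4[p]$. For each of these vertices, the links at its descendants are exactly those with a given prefix of the key. (For $U_{v_j}[p]$ and $Y_{v_j}[p]$ we use that only one literal of $v_j$ is true.) So the links below any vertex form an interval, and both forests can be ordered so that the ends of the links appear in preorder by increasing key.

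Draw the left forest by Claim~\ref{cl:forest}, and the right forest by its mirror image. The links have the same order on both sides of the strip $4\le x\le 5$, so they do not cross.\qed
\end{proof}

The blue edges form a forest in which the rows are monotone along each tree. Apply Claim~\ref{cl:forest} to each tree, with the axes exchanged and reflected if necessary, and put the trees side by side. This gives a planar straight-line drawing of the blue edges, together with all the vertices, in which every vertex $w$ has ordinate $\row(w)$.

Let $(\col(w),y_w)$ and $(x_w,\row(w))$ be the positions of $w$ in the red and in the blue drawing. For a small $\delta>0$, place $w$ at
\[
\bigl(\col(w)+\delta x_w,\ \row(w)+\delta y_w\bigr).
\]
Red edges of different rows lie in disjoint horizontal strips. Within one row, a vertical translation and scaling turns the drawing into a part of the red drawing with its abscissas perturbed by $O(\delta)$. Hence no two red edges cross when $\delta$ is small. By symmetry, no two blue edges cross. As $\delta\to 0$, the red edges become horizontal and the blue edges become vertical, so all crossing angles tend to $\pi/2$. A slight further perturbation puts the drawing in general position. Thus $G$ is a \textsc{Yes} instance.

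\medskip
($\Longleftarrow$) Define the following constants, which depend only on $s$:
\[
m=10^6s^3,\qquad K_1=R^{(10)}(2m+1),\qquad K=R(K_1),\qquad \gamma=\frac{\eta}{230\,K^{39}},
\]
where $R^{(10)}$ is the tenth iterate of the function in (F3). Suppose that $G$ has an $s$-simple drawing $\Gamma$ with $\lambda(\Gamma)\le t^\gamma$. We will find an assignment that satisfies more than $(1-\eta)M$ clauses. At the end we pass from $\lambda$ to $\omega$.

A \emph{selection} assigns a set $I_a\subseteq[t]$ to each coordinate $a$. Once a selection is given, we only consider the vertices all of whose indices are selected, and the edges among them. A bundle is \emph{plane} if no two of its edges cross.

\begin{lemma}\label{le:box}
There is a selection in which every bundle is plane and $|I_a|=K$ for all but fewer than $\eta M/5$ coordinates $a$.
\end{lemma}

\begin{proof}
A variable shares a clause with at most ten others, so eleven colors suffice to give distinct colors to the variables of each clause. Split the coordinates of the variables into $33$ classes according to color and kind ($v$, $\bar v$, or $v^\circ$). Split those of the clauses into six classes according to kind. Every node has at most one coordinate in each of these $39$ classes.

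Let $\Omega$ be the set of all maps from the coordinates to $[t]$. Each such map determines one edge in every bundle, and hence a list of at most $23M$ layers. Some list is shared by a set $\Omega'\subseteq\Omega$ of density
\[
\rho\ \ge\ t^{-23\gamma M}.
\]

View $\Omega$ as a product of $39$ factors, one for each class. Draw $K$ independent uniform elements from each factor, and let $\mathcal E$ be the event that all $K^{39}$ combinations of them lie in $\Omega'$. Suppose that an event has probability $\rho'$ and we require it to hold for $K$ independent copies of one factor. Conditioning on the other factors and using convexity, the new event has probability at least $(\rho')^K$. Doing this for each factor in turn gives
\[
\Pr[\mathcal E]\ \ge\ \rho^{K^{39}}\ \ge\ t^{-\eta M/10}.
\]

Let $I_a$ be the set of the values drawn for coordinate $a$. The events $|I_a|<K$ are independent, and each has probability at most $K^2/t$. So at least $\eta M/5$ of them occur with probability at most $2^{8M}(K^2/t)^{\eta M/5}$. For large $t$ this is less than $t^{-\eta M/10}$. Hence some outcome satisfies $\mathcal E$ and has fewer than $\eta M/5$ coordinates with $|I_a|<K$.

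Consider such an outcome. The coordinates of a node lie in different classes, so every selected edge is determined by one of the $K^{39}$ combinations. Therefore the selected edges of a bundle all belong to the same layer.\qed
\end{proof}

Let $Z$ be a matrix with parents $Z_1$ and $Z_2$, and write $e[p]=Z[p]Z_1[p]$ and $f[p]=Z[p]Z_2[p]$. We say that $Z$ is \emph{regular} in a selection if:
\begin{itemize}
\item $|I_a|\ge 2m+1$ for all $a\in S(Z)$, and both parent bundles of $Z$ are plane; and
\item there is a function $\kappa:\{+,-\}^{S(Z)}\to\mathbb Z_2$ such that, whenever $p$ and $q$ differ in every coordinate, the number of crossings between $e[p]$ and $f[q]$ has parity $\kappa(\sgn(q-p))$.
\end{itemize}
We call $\kappa$ the \emph{pattern} of $Z$. Shrinking the selection preserves regularity and the pattern, as long as $2m+1$ indices remain in each coordinate.

The second condition can be enforced by (F3). A choice of two indices in each coordinate of $Z$, together with a sign vector $\sigma$, determines $p$ and $q$ with $\sgn(q-p)=\sigma$. Color the choice by the function that maps $\sigma$ to the parity of the number of crossings between $e[p]$ and $f[q]$. If all choices have the same color, that color is a pattern.

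In the next two lemmata we keep exactly $2m+1$ indices in each relevant coordinate and renumber them $0,1,\dots,2m$, in order. A vertex is \emph{even} (\emph{odd}) if all its indices are even (odd). An edge is \emph{even} if both its ends are even.

\begin{lemma}\label{le:resolve}
Let $Z$ be a regular matrix. There is a set $\pi(Z)$, which consists of one coordinate of each parent and depends only on the pattern of $Z$, with the following property. For every $b\in\pi(Z)$ and every even $\theta$ with $0<\theta<2m$, there are eight even edges whose union separates any two odd vertices $Z[q]$ and $Z[q']$ with $q_b<\theta<q'_b$.
\end{lemma}

\begin{proof}
By symmetry it suffices to find a suitable coordinate $b$ in $Q=S(Z_2)$. Let $P=S(Z)\setminus Q$, so that $S(Z_1)\subseteq P$.

For $i,j\in\{1,2,3\}$, let $p^{ij}$ be equal to $i$ on $P$ and to $j$ on $Q$. The nine paths $Z_1[p^{ij}]\,Z[p^{ij}]\,Z_2[p^{ij}]$ form a subdivision of $K_{3,3}$. As the parent bundles are plane, the crossings counted in (F2) are those between $e[p^{ij}]$ and $f[p^{i'j'}]$ with $i\ne i'$ and $j\ne j'$. Each of the four sign vectors that are constant on $P$ and constant on $Q$ arises from nine such pairs. Hence the values of $\kappa$ at these four vectors sum to $1$.

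Go from all signs $-$ to all signs $+$ on $P$ by changing one sign at a time, and do the same on $Q$. Combining the two sequences gives a grid of sign vectors whose corners are the four vectors above. Sum $\kappa$ over the four corners of every cell of the grid. All terms cancel except those at the corners of the grid, so some cell has sum $1$. That is, there are $a\in P$, $b\in Q$, and signs $\sigma_c$ for the other coordinates $c$, such that
\begin{equation}\label{eq:cell}
\sum_{\sigma_a,\sigma_b\in\{+,-\}}\kappa(\sigma)=1 .
\end{equation}
We pick them by a fixed rule, so that $b$ depends only on $\kappa$.

Given $\theta$, consider the four tuples $p$ with $p_a\in\{0,2m\}$, with $p_b\in\{\theta,2m\}$, and with $p_c=2m$ if $\sigma_c=+$ and $p_c=0$ if $\sigma_c=-$, for the other coordinates $c$. Let $L$ consist of the eight even edges $e[p]$ and $f[p]$. Tuples that differ only in $b$ give the same vertex of $Z_1$, and tuples that differ only in $a$ give the same vertex of $Z_2$. So all degrees in $L$ are even. Hence the faces of the drawing of $L$ have a $2$-coloring in which the color changes whenever an edge of $L$ is crossed.

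Let $Z[q]$ and $Z[q']$ be odd vertices that differ in a single coordinate. This coordinate is missing from one of the parents, so the two vertices are joined by a path of two edges through a common parent. The path avoids the vertices of $L$. There are two cases.
\begin{itemize}
\item Suppose that $q_b$ and $q'_b$ are on the same side of $\theta$. Then $\sgn(p-q)=\sgn(p-q')$ for each of the four tuples $p$. By regularity, the two edges of the path cross $L$ with the same parity, so $Z[q]$ and $Z[q']$ have the same color.
\item Suppose that $q_b<\theta<q'_b$. Then the path consists of $e[q]$ and $e[q']$, and it can only cross the edges $f[p]$ of $L$. The contributions of the two tuples with $p_b=2m$ vanish as in the first case. Those of the two tuples with $p_b=\theta$ add up to the sum in~\eqref{eq:cell}. So $Z[q]$ and $Z[q']$ have different colors.
\end{itemize}
Changing one coordinate at a time, we see that two odd vertices of $Z$ have the same color exactly when their indices in $b$ are on the same side of $\theta$.\qed
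\end{proof}

The next lemma is the step that needs the bound on the number of crossings between two edges.

\begin{lemma}\label{le:share}
Let $Z$ and $Z'$ be regular matrices joined by a plane bundle. Then $\pi(Z)\cap\pi(Z')\ne\emptyset$.
\end{lemma}

\begin{proof}
Assume that $S(Z')\subseteq S(Z)$ and, for a contradiction, that $\pi(Z)\cup\pi(Z')$ has four elements. Let $L$ consist of the edges given by Lemma~\ref{le:resolve} for these four coordinates and all $m-1$ values of $\theta$. Then $L$ has at most $32(m-1)$ edges. Put $h=32sm$.

Any edge of $G$ has fewer than $h$ crossings with $L$. In particular, an edge that is not in $L$ meets at most $h$ faces of the drawing of $L$. Moreover, if we insert the edges of $L$ one at a time, each is cut into at most $h$ pieces, and each piece creates at most one face. So $L$ has at most $1+32(m-1)h\le h^2$ faces.

Consider the $m^4$ edges $Z[q]Z'[q]$ in which $q$ takes arbitrary odd values on $\pi(Z)\cup\pi(Z')$ and the value $1$ elsewhere. Their ends are odd, so they lie inside faces of $L$. By Lemma~\ref{le:resolve}, the face containing $Z[q]$ determines $q$ on $\pi(Z)$, and the face containing $Z'[q]$ determines $q$ on $\pi(Z')$. Thus the ordered pair of faces determines the edge.

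At most $h^2$ of these edges have both ends in one face, and any two distinct faces are joined by at most two of them. So we can choose a set $H$ of at least $(m^4-h^2)/2$ edges that join distinct pairs of distinct faces.

Mark each face independently with probability $\rho=1/(2h)$. An edge of $H$ \emph{survives} if the two faces containing its ends are marked and it meets no other marked face. This has probability at least $\rho^2(1-h\rho)=\rho^2/2$.

The marked faces and the surviving edges form a simple planar graph. To see this, follow a surviving edge from one end face $F$ to the other end face $F'$. Keep only the part between the last time it leaves $F$ and the next time it enters $F'$; this part may be a single point. The parts we keep avoid all marked faces. They are pairwise disjoint, because the bundle is plane. Since faces are disjoint connected open sets, the parts can be extended inside each marked face to a common point without crossings.

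Hence the number of surviving edges is at most three times the number of marked faces. Taking expectations,
\[
\frac{m^4-h^2}{2}\cdot\frac{\rho^2}{2}\ \le\ 3\rho h^2 .
\]
This gives $m^4\le 24h^3+h^2\le 25h^3=819200\,s^3m^3$, which contradicts $m=10^6s^3$.\qed
\end{proof}

We can now read an assignment from $\Gamma$. Start with the selection of Lemma~\ref{le:box}. Call a variable \emph{intact} if each of its three coordinates has $K$ selected indices. For every intact variable $v$, apply (F3) to shrink these three sets to size $K_1$ so that $Y_v$ becomes regular. Different variables have disjoint coordinates, so these steps do not interfere. By Lemma~\ref{le:resolve},
\[
\pi(Y_v)=\{\tau_v,v^\circ\}\qquad\text{for some literal }\tau_v\in\{v,\bar v\}.
\]
Make $\tau_v$ true, and set the other variables arbitrarily.

Call a clause \emph{intact} if its variables are intact and each of its own six coordinates has $K$ selected indices. A coordinate is used by at most five clauses, so more than $(1-\eta)M$ clauses are intact.

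\begin{claimx}\label{cl:clause}
Every intact clause is satisfied.
\end{claimx}

\begin{proof}
Apply (F3) ten times to shrink the selection until the ten matrices of the clause are regular, with $2m+1$ indices left in each of its $15$ coordinates. This further shrinking is used for this clause only. It does not change the pattern of any $Y_{v_i}$, and hence it does not change $\pi(Y_{v_i})$.

Let $Z$ be a matrix of the clause, and let $Z'$ be a parent of $Z$ that is itself a matrix. The set $\pi(Z)$ has exactly one element in $S(Z')$, and $\pi(Z')\subseteq S(Z')$. By Lemma~\ref{le:share}, that element belongs to $\pi(Z')$. It follows that
\[
\pi(X_i)\subseteq\{\tau_{v_i},v_i^\circ,\beta_i\}\ \text{ for } i\le 3,
\qquad
\pi(X_5)\subseteq\pi(X_1)\cup\pi(X_2)\cup\pi(X_3).
\]
The parents of $X'_i$, for $i\le3$, have one coordinate each. Therefore
\[
\pi(X'_i)=\{\ell_i,\beta'_i\}\ \text{ for } i\le 3,
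\qquad
\pi(X'_5)\subseteq\pi(X'_1)\cup\pi(X'_2)\cup\pi(X'_3).
\]
By Lemma~\ref{le:share} applied to the links, $\pi(X_5)$ and $\pi(X'_5)$ have a common element. This is possible only if $\ell_i=\tau_{v_i}$ for some $i$.\qed
\end{proof}

Consequently, if no assignment satisfies more than $(1-\eta)M$ clauses, then every $s$-simple drawing $\Gamma$ of $G$ has $\lambda(\Gamma)>t^\gamma$.

It remains to bound $\omega(\Gamma)$ in this case. Choose $0<\zeta<1$ so small that $17c_s/\zeta>1$ and $2c\,\zeta\log(17c_s/\zeta)\le\gamma$, and let $k=\lceil t^\zeta\rceil\le t^{2\zeta}$. Shorten the edges of $\Gamma$ slightly at their ends, so that two of them intersect exactly when they cross. If $\omega(\Gamma)<k$, then (F4), with $\nu\le t^{17}$, gives
\[
\lambda(\Gamma)\ \le\ (17c_s/\zeta)^{2c\,\zeta\log t}\ \le\ t^{\gamma},
\]
a contradiction. Hence $\omega(\Gamma)\ge t^\zeta\ge n^{\zeta/17}$, and $G$ is a \textsc{No} instance for $\varepsilon=\zeta/17$. This proves Theorem~\ref{th:gap}.\qed

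\section{Layers, Angles, and NodeTrix Representations}\label{se:consequences}

Call a class of drawings \emph{admissible} if it contains all straight-line drawings and, for some fixed $s$, contains only $s$-simple drawings. Examples are straight-line drawings, simple drawings, and drawings with at most $b$ bends per edge, for any fixed $b$.

\begin{theorem}\label{th:approx}
For every admissible class $\mathcal D$ there is $\varepsilon>0$ such that the minimum of $\lambda$ and the minimum of $\omega$ over the drawings in $\mathcal D$ of an $n$-vertex graph are \NP-hard to approximate within a factor $n^\varepsilon$. In particular, this holds for geometric thickness.
\end{theorem}

\begin{proof}
Both minima are at most two on the \textsc{Yes} instances of Theorem~\ref{th:gap} and at least $n^\varepsilon$ on the \textsc{No} instances. Halving $\varepsilon$ absorbs the factor two.\qed
\end{proof}

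The same instances show that, for every admissible $\mathcal D$ and every fixed $k\ge3$, it is \NP-hard to decide whether a graph has a $k$-quasi-planar drawing in $\mathcal D$, and whether it has a drawing in $\mathcal D$ with fewer than $k$ layers. For $s$-simple drawings both problems are in \NP, since one can guess the planarization.

The \emph{crossing resolution} of a straight-line drawing is the smallest angle at which two of its edges cross.

\begin{theorem}\label{th:angles}
There is $\varepsilon>0$ such that, for every fixed $\alpha<\pi/2$, it is \NP-hard to distinguish graphs that have a straight-line drawing with crossing resolution greater than $\alpha$ from graphs whose straight-line drawings all have crossing resolution at most $\pi/n^\varepsilon$.
\end{theorem}

\begin{proof}
Among $k\ge 2$ pairwise crossing segments, two cross at an angle of at most $\pi/k$. Apply Theorem~\ref{th:gap} with $s=1$.\qed
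\end{proof}

Finally, we return to the placement problem of~\cite{nodetrix}. In a NodeTrix representation the clusters are disjoint axis-parallel squares. If a cluster has a single vertex, its edges attach to the midpoints of the sides of its square. The representation is \emph{monotone} if each inter-cluster edge is $xy$-monotone and lies in the convex hull of its two squares, and this hull meets no other square. It is \emph{locally planar} if the inter-cluster edges avoid the squares except at their ends, and edges incident to the same square do not cross. We let the positions of the squares be chosen freely.

\begin{theorem}\label{th:nodetrix}
For every $s\ge1$ there is $\varepsilon>0$ such that, for clustered graphs with $n$ vertices, it is \NP-hard to distinguish between the following cases.
\begin{itemize}
\item There is a monotone, locally planar NodeTrix representation whose inter-cluster edges are straight and form at most two layers.
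\item Every NodeTrix representation whose inter-cluster edges avoid the squares, except at their ends, and pairwise cross at most $s$ times has $n^\varepsilon$ pairwise crossing inter-cluster edges.
\end{itemize}
\end{theorem}

\begin{proof}
Take the graph of Theorem~\ref{th:gap} for the parameter $s+1$, and make each vertex a cluster.

If $\varphi$ is satisfiable, replace each vertex of our drawing by a tiny square. Attach the red edges to the left and right sides and the blue edges to the top and bottom sides, according to their direction. Edges on the same side share their end-point and do not cross. Edges on different sides of a square diverge, as they are almost horizontal or almost vertical. If the squares are small enough, all other crossings are unchanged and each convex hull avoids the other squares.

Conversely, take a representation as in the second case and extend the edges inside each square to its center, without adding crossings. This gives an $(s+1)$-simple drawing with the same crossing pairs. For a \textsc{No} instance, it has $n^\varepsilon$ pairwise crossing edges.\qed
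\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have proved that a polynomial gap in the number of layers, or of pairwise crossing edges, is \NP-hard to detect once the number of crossings between two edges is bounded. Unless $\PP=\NP$, no efficient algorithm can draw every graph of geometric thickness two with straight edges and $n^{o(1)}$ layers.

Three questions remain. First, our proof does not settle the recognition of quasi-planar graphs when two edges may cross arbitrarily often. The gap of Theorem~\ref{th:gap} does not exist in that model, since all our graphs have drawings with three layers. Second, our exponent $\varepsilon$ comes from Ramsey's theorem and is extremely small, and we do not know the best possible one. Third, our graphs have vertices of large degree. Graphs of bounded degree can have large geometric thickness~\cite{bmw}, and it would be interesting to know whether the gap persists for them.

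\begin{thebibliography}{99}

\bibitem{at} Ackerman, E., Tardos, G.: On the maximum number of edges in quasi-planar graphs. J. Combin. Theory Ser. A 114(3), 563--571 (2007)

\bibitem{aapps} Agarwal, P.K., Aronov, B., Pach, J., Pollack, R., Sharir, M.: Quasi-planar graphs have a linear number of edges. Combinatorica 17(1), 1--9 (1997)

\bibitem{simplek} Angelini, P., Bekos, M.A., Brandenburg, F.J., Da Lozzo, G., Di Battista, G., Didimo, W., Hoffmann, M., Liotta, G., Montecchiani, F., Rutter, I., T\'oth, C.D.: Simple $k$-planar graphs are simple $(k+1)$-quasiplanar. J. Combin. Theory Ser. B 142, 1--35 (2020)

\bibitem{twolevel} Angelini, P., Da Lozzo, G., Di Battista, G., Frati, F., Patrignani, M.: 2-level quasi-planarity or how caterpillars climb (SPQR-)trees. In: SODA 2021. arXiv:2011.02431

\bibitem{abs} Argyriou, E.N., Bekos, M.A., Symvonis, A.: The straight-line RAC drawing problem is NP-hard. J. Graph Algorithms Appl. 16(2), 569--597 (2012)

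\bibitem{bps} Balogh, J., Parada, I., Salazar, G.: The unavoidable drawings of complete multipartite graphs. arXiv:2509.20625 (2025)

\bibitem{bmw} Bar\'at, J., Matou\v{s}ek, J., Wood, D.R.: Bounded-degree graphs have arbitrarily large geometric thickness. Electron. J. Combin. 13, R3 (2006)

\bibitem{cs} Clarkson, K.L., Shor, P.W.: Applications of random sampling in computational geometry, II. Discrete Comput. Geom. 4, 387--421 (1989)

\bibitem{nodetrix} Da Lozzo, G., Di Battista, G., Frati, F., Patrignani, M.: Computing NodeTrix representations of clustered graphs. In: GD 2016. arXiv:1608.08952

\bibitem{survey} Didimo, W., Liotta, G., Montecchiani, F.: A survey on graph drawing beyond planarity. ACM Comput. Surv. 52(1) (2019). arXiv:1804.07257

\bibitem{deh} Dillencourt, M.B., Eppstein, D., Hirschberg, D.S.: Geometric thickness of complete graphs. J. Graph Algorithms Appl. 4(3), 5--17 (2000)

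\bibitem{dgm} Durocher, S., Gethner, E., Mondal, D.: Thickness and colorability of geometric graphs. Comput. Geom. 56, 1--18 (2016)

\bibitem{eppstein} Eppstein, D.: Separating thickness from geometric thickness. In: GD 2002

\bibitem{erdos} Erd\H{o}s, P.: On extremal problems of graphs and generalized graphs. Israel J. Math. 2, 183--190 (1964)

\bibitem{feige} Feige, U.: A threshold of $\ln n$ for approximating set cover. J. ACM 45(4), 634--652 (1998)

\bibitem{fkmptv} F\"orster, H., Kindermann, P., Miltzow, T., Parada, I., Terziadis, S., Vogtenhuber, B.: Geometric thickness of multigraphs is $\exists\mathbb R$-complete. In: LATIN 2024

\bibitem{fp} Fox, J., Pach, J.: Coloring $K_k$-free intersection graphs of geometric objects in the plane. European J. Combin. 33(5), 853--866 (2012)

\bibitem{grs} Graham, R.L., Rothschild, B.L., Spencer, J.H.: Ramsey Theory, 2nd edn. Wiley (1990)

\bibitem{hfm} Henry, N., Fekete, J.-D., McGuffin, M.J.: NodeTrix: a hybrid visualization of social networks. IEEE Trans. Vis. Comput. Graph. 13(6), 1302--1309 (2007)

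\bibitem{jrrs} Jain, R., Ricker, M., Rollin, J., Schulz, A.: On the geometric thickness of 2-degenerate graphs. In: SoCG 2023

\bibitem{mansfield} Mansfield, A.: Determining the thickness of graphs is NP-hard. Math. Proc. Cambridge Philos. Soc. 93(1), 9--23 (1983)

\bibitem{okada} Okada, Y.: Min-1-planarity is NP-hard. arXiv:2605.14834 (2026)

\bibitem{pst} Pach, J., Solymosi, J., T\'oth, G.: Unavoidable configurations in complete topological graphs. Discrete Comput. Geom. 30(2), 311--320 (2003)

\bibitem{sadhu} Sadhu, A.: A linear edge bound for $k$-quasi-planar graphs. arXiv:2611.01509 (2026)

\bibitem{tutte} Tutte, W.T.: Toward a theory of crossing numbers. J. Combin. Theory 8, 45--53 (1970)

\end{thebibliography}
\end{document}
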